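\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hodge Numbers of the Hypergeometric System]
{Hodge Numbers of the Heckman-Opdam Hypergeometric System and the dimension of its Euler integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for every root system and all real parameters, the irreducible constituents of the Heckman-Opdam hypergeometric system underlie polarized complex variations of Hodge structure. When the system is irreducible or nonresonant, its Hodge numbers are computed by counting inversions in the Weyl group. This yields a lower bound, attained in type $A$, for the number of variables in any Euler integral representing a solution.
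\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The monodromy of an irreducible Gauss hypergeometric equation with real exponents preserves a Hermitian form. When this form is indefinite, it comes with an equivariant holomorphic map to the unit disc. Both facts express that the equation underlies a polarized complex variation of Hodge structure. For the equation of ${}_nF_{n-1}$, the signature of the form was found by Beukers and Heckman \cite{BH}. The Hodge numbers, which refine it, were conjectured by Corti and Golyshev \cite{CG} and determined by Fedorov \cite{Fe} with the aid of middle convolution \cite{DS}. In several variables, Hodge structures govern the ball quotients attached to the Lauricella functions \cite{DM} and their analogs for reflection arrangements \cite{CHL}. They have also been computed for certain Knizhnik-Zamolodchikov connections and conformal blocks \cite{BFM,Go}.

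The hypergeometric system of Heckman and Opdam \cite{HO,HS,Op} extends the Gauss equation to an arbitrary root system. Its solutions obey difference equations in the spectral variable \cite{Che,Cha}, which van Diejen and Emsiz \cite{DE} made explicit for all small weights. Such equations connect spectral values that differ by a weight, and it is natural to ask for the invariants of a whole class of contiguous systems. The invariant Hermitian form is one of these, and it can be read off from the monodromy computed by Heckman and Opdam. To our knowledge, neither the existence of a Hodge structure nor its Hodge numbers had been established for general root systems.

Our purpose is to settle both questions. For a reduced root system, the answer depends only on the set $S$ of those roots $\alpha$ for which the fractional part of $\langle\xi,\alpha^\vee\rangle$ is smaller than the distance from the multiplicity $g_\alpha$ to the integers (with a sign convention when that fractional part vanishes). The Hodge number $h^p$ counts the Weyl group elements that make exactly $p$ roots of $S$ negative. No integral representation is used. Existence is obtained from Simpson's circle action on harmonic bundles \cite{Si1,Si2}, in Mochizuki's quasi-projective setting \cite{Mo}, with the affine Hecke algebra supplying the necessary rigidity. To find the Hodge numbers, we attach a Hodge degree to each Harish-Chandra series. We then compare adjacent degrees by pushing the period map to infinity along a wall, where a Gauss equation splits off.

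The Betti numbers of flag varieties and of regular semisimple Hessenberg varieties turn up as special cases. The formula also has a consequence of a classical nature: on an explicit open set of parameters, no solution can be written as an Euler integral in fewer variables than there are positive roots. We do not construct a family of varieties realizing the variation. Nor do we determine the Hodge numbers of the individual constituents at parameters where the system is both reducible and resonant.

Section \ref{sec2} collects the required facts on monodromy and Hodge theory. The main theorem is formulated for reduced root systems in Section \ref{sec3}, and its proof occupies Section \ref{sec4}. Section \ref{sec5} treats the nonreduced case and Section \ref{sec6} the application to Euler integrals.

\section{Preliminaries}\label{sec2}
We write $\{a\}\in[0,1)$ for the fractional part of a real number $a$, and $\|a\|\in[0,\frac12]$ for its distance to $\Z$.

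\subsection{Hypergeometric system}
Let $R$ be an irreducible crystallographic root system in a Euclidean space $V$ of dimension $n$. It is assumed reduced everywhere except in Section \ref{sec5}. We denote by $W$, $P$ and $P^\vee$ the Weyl group, the weight lattice and the coweight lattice, and we put $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$. A choice of positive roots $R^+=-R^-$ determines simple roots $\alpha_j$, simple reflections $s_j$ and fundamental coweights $\omega_j^\vee$. Fix \emph{real} $W$-invariant multiplicities $g_\alpha$ and a \emph{real} spectral value $\xi\in V$, and set $\rho_g=\frac12\sum_{\alpha\in R^+}g_\alpha\alpha$.

The operator
\begin{equation}\label{L}
L=\Delta+\sum_{\alpha\in R^+}g_\alpha\coth\bigl(\tfrac12\langle\alpha,x\rangle\bigr)\,\partial_\alpha
\end{equation}
belongs to a commutative algebra of $W$-invariant differential operators $L_f$, indexed by the invariant polynomials $f$ on $V$. The hypergeometric system consists of the equations $L_fF=f(\xi)F$ \cite{HS,Op}. Its solutions form a local system of rank $|W|$ on
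\[
X=\{x\in V_\C\mid \langle\alpha,x\rangle\notin2\pi i\Z\ \text{ for all }\alpha\in R\},
\]
equivariant under $W\ltimes2\pi iP^\vee$ and depending analytically on $(\xi,g)$. We view it as a $W$-equivariant local system $\cL_\xi$ on the smooth affine variety $T^{\rm reg}=X/2\pi iP^\vee$.

\subsection{Monodromy}
Equivalently, $\cL_\xi$ is a representation $\varrho$ of the extended affine braid group $B$, which consists of the lifts of the elements of $W\ltimes2\pi iP^\vee$ to the universal cover $\widetilde X$. We realize it on the space of solutions on the tube
\[
\Omega=\{x\in V_\C\mid\re\langle\alpha_j,x\rangle>0,\ j=1,\dots,n\}.
\]
The group $B$ is generated by the half-turns $T_j$ around the hyperplanes $\langle\alpha_j,x\rangle=0$ and by the translations $Y_\gamma$ ($\gamma\in P^\vee$). The latter act by $F\mapsto F(\cdot-2\pi i\gamma)$. We call $\xi$ \emph{nonresonant} if $\langle\xi,\alpha^\vee\rangle\notin\Z$ for all $\alpha\in R$. The following facts are known, cf. \cite{HO}, \cite[Part I, Ch. 4]{HS} and \cite{Op}.

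\smallskip
\noindent\textbf{(M1)} One has $(T_j-1)(T_j+q_j)=0$ on $\cL_\xi$, where $q_j=e^{-2\pi ig_{\alpha_j}}$ for a suitable orientation of the half-turns. The quotient of $\C[B]$ by these relations is the extended affine Hecke algebra. It is spanned by the elements $Y_\gamma T_w$ with $\gamma\in P^\vee$ and $w\in W$ \cite{Lu}.

\smallskip
\noindent\textbf{(M2)} For $\xi$ nonresonant, the Harish-Chandra series $\Phi_\eta\sim e^{\langle\eta-\rho_g,x\rangle}$ ($\eta\in W\xi$) form a basis of solutions on $\Omega$, and
\begin{equation}\label{Y}
Y_\gamma\Phi_\eta=e^{-2\pi i\langle\eta-\rho_g,\gamma\rangle}\Phi_\eta .
\end{equation}
The plane spanned by $\Phi_\eta$ and $\Phi_{s_j\eta}$ is stable under $T_j$. Up to a rescaling of this basis, the matrix $(t_{kl})$ of $T_j$ is that of the rank-one system with parameters $a=\langle\eta,\alpha_j^\vee\rangle$ and $g=g_{\alpha_j}$. Hence, by the connection formulas of Gauss,
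\begin{equation}\label{T}
|t_{11}|=\Bigl|\frac{\sin\pi g}{\sin\pi a}\Bigr|,\qquad
|t_{12}t_{21}|=\frac{|\sin\pi(a+g)\sin\pi(a-g)|}{\sin^2\pi a}.
\end{equation}

\smallskip
\noindent\textbf{(M3)} The representation $\cL_\xi$ is irreducible when
\begin{equation}\label{irr}
\langle\xi,\alpha^\vee\rangle+g_\alpha\notin\Z\qquad(\text{for all }\alpha\in R).
\end{equation}
Indeed, by (M2) and continuity it has the character of a principal series module, to which Kato's criterion \cite{Ka} applies. Kato's condition on the stabilizer is automatic here, since stabilizers in $W\ltimes\Z R$ are generated by reflections.

\smallskip
This property of the stabilizers also shows that the characters \eqref{Y} are pairwise distinct. By continuity, the eigenvalues of $Y_\gamma$ have modulus one for every real $\xi$.

\begin{lemma}\label{graph}
Let $\xi$ be nonresonant, and join $\eta\in W\xi$ to $s_j\eta$ by an edge whenever $\langle\eta,\alpha_j^\vee\rangle\notin\pm g_{\alpha_j}+\Z$. The irreducible constituents of $\cL_\xi$ are the subquotients $M_\Lambda$ with basis $(\Phi_\eta)_{\eta\in\Lambda}$, where $\Lambda$ runs through the connected components of this graph. If $\eta$ and $s_j\eta$ lie in the same component, then they are joined by an edge.
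\end{lemma}
\begin{proof}
Draw an arrow from $\eta$ to $s_j\eta$ when $\Phi_{s_j\eta}$ occurs in $T_j\Phi_\eta$. Since the characters \eqref{Y} are distinct, the constituents correspond to the strongly connected components of this directed graph. By \eqref{T}, our edges are precisely the two-way arrows.

For $\eta=w\xi$, the step from $\eta$ to $s_j\eta$ moves the positive system $w^{-1}R^+$ across the hyperplane of $\beta=w^{-1}\alpha_j$. By (M2), the presence of the arrow depends only on $\langle\xi,\beta^\vee\rangle$ and $g_\beta$. If $\langle\xi,\beta^\vee\rangle\in\pm g_\beta+\Z$, the hyperplane can thus be crossed in at most one direction. Consequently no closed directed path crosses it.
\end{proof}

\subsection{Variations of Hodge structure}
A \emph{polarized complex variation of Hodge structure}, briefly a \emph{variation}, on a flat bundle $(E,\nabla)$ consists of a smooth decomposition $E=\bigoplus_pE^p$ and a flat Hermitian form $Q$, subject to the following conditions. The decomposition is $Q$-orthogonal and $(-1)^pQ$ is positive on $E^p$. Moreover, the subbundles $F^p=\bigoplus_{r\geq p}E^r$ are holomorphic, with $\nabla F^p\subset F^{p-1}\otimes\Omega^1$. The ranks $h^p$ of the bundles $E^p$ are the \emph{Hodge numbers}.

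A variation amounts to an equivariant horizontal holomorphic map $\varphi$ from the universal cover to a period domain $\cD$. The unitary group $G$ of $Q$ acts transitively and properly on $\cD$, and we fix an invariant Riemannian distance. We write $\pi_p(x)$ for the projector onto $E^p$ at $x$, regarded as an endomorphism of the space of flat sections.

A Hermitian metric $h$ on $E$ splits the connection as $\nabla=\nabla^h+\theta+\theta^*$, with $\nabla^h$ unitary and $\theta$ of type $(1,0)$. The metric is called \emph{harmonic} if
\begin{equation}\label{circle}
\nabla_\kappa=\nabla^h+\kappa\theta+\bar\kappa\theta^*
\end{equation}
is flat for all $|\kappa|=1$. On a smooth quasi-projective variety we call $h$ \emph{admissible} if it is harmonic, tame and pure imaginary. This means that $\theta$ has logarithmic poles at infinity and that its residues have purely imaginary eigenvalues. Admissibility is preserved under algebraic pull-backs. The Hodge metric $\bigoplus_p(-1)^pQ|_{E^p}$ of a variation is admissible, with $\theta E^p\subset E^{p-1}\otimes\Omega^1$. We rely on three standard results.

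\smallskip
\noindent\textbf{(H1)} (Griffiths and Schmid \cite{GS}, \cite[\S3]{Sch}.) Horizontal holomorphic maps from the Poincar\'e disc to $\cD$ are Lipschitz, with a constant depending only on $\cD$.

\smallskip
\noindent\textbf{(H2)} (Jost and Zuo \cite{JZ}, Mochizuki \cite[Part 5]{Mo}.) A local system on a smooth quasi-projective variety is semisimple if and only if it has an admissible metric $h$. All admissible metrics are then given by $h(b\,\cdot,\cdot)$ with $b$ flat and positive. Flat endomorphisms are $\nabla^h$-parallel and commute with $\theta$ and $\theta^*$. In particular, the Hodge components of a flat morphism between two variations are flat.

\smallskip
\noindent\textbf{(H3)} (Simpson \cite[p. 720]{Si1}.) Consider a tame harmonic bundle on a punctured disc, and let $r_1,r_2,\dots$ be the eigenvalues of the residue of $\theta$. The eigenvalues of the monodromy of $\nabla_\kappa$ have moduli $\exp(c\operatorname{Im}\kappa r_k)$, for a universal real constant $c\neq0$. If all $r_k$ vanish, then the conjugacy class of this monodromy does not depend on $\kappa$.

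\section{Hodge numbers of the hypergeometric system}\label{sec3}
To the parameters $(\xi,g)$ we attach the set of roots
\begin{equation}\label{S}
S_\xi=\bigl\{\alpha\in R\mid 0<\{\langle\xi,\alpha^\vee\rangle\}<\|g_\alpha\|\bigr\}\cup\bigl\{\alpha\in R^+\mid\langle\xi,\alpha^\vee\rangle\in\Z\bigr\}.
\end{equation}
It never contains two opposite roots, and the second part is empty when $\xi$ is nonresonant.

\begin{theorem}\label{main}
Let $R$ be reduced and let $\xi$ and $g$ be real.

\emph{(i)} Every irreducible constituent of $\cL_\xi$ underlies a $W$-equivariant polarized complex variation of Hodge structure. Its Hodge decomposition is unique up to a shift of the degrees.

\emph{(ii)} Under the irreducibility condition \eqref{irr}, the Hodge numbers of $\cL_\xi$ are given, up to this shift, by
\begin{subequations}
\begin{equation}\label{hodge}
\sum_ph^p\,t^p=\sum_{w\in W}t^{|wS_\xi\cap R^-|}.
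\end{equation}

\emph{(iii)} For $\xi$ nonresonant, the Hodge numbers of the constituent $M_\Lambda$ are given, up to this shift, by
\begin{equation}\label{hodge2}
\sum_ph^p\,t^p=\sum_{w\in W,\ w\xi\in\Lambda}t^{|wS_\xi\cap R^-|}.
\end{equation}
\end{subequations}
\end{theorem}

Let us spell out some instances of \eqref{hodge}. If $\xi\in P$ and no $g_\alpha$ is an integer, then $S_\xi=R^+$ and
\begin{equation}\label{mahon}
\sum_ph^p\,t^p=\prod_{j=1}^n\frac{1-t^{d_j}}{1-t},
\end{equation}
where $d_1,\dots,d_n$ are the degrees of $W$. The Hodge numbers are then the even Betti numbers of the flag variety.

Next, take all multiplicities equal to $g\in(0,\frac12]$, and let $\xi$ satisfy \eqref{irr} and $0\leq\langle\xi,\alpha^\vee\rangle<1-g$ for all $\alpha\in R^+$. Then
\[
S_\xi=\{\alpha\in R^+\mid\langle\xi,\alpha^\vee\rangle<g\},
\]
and the corresponding coroots form a lower ideal. By \cite{DPS}, the $h^p$ are the even Betti numbers of the regular semisimple Hessenberg variety of this ideal. When $S_\xi$ consists of the simple roots, they are the Eulerian numbers of $W$.

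In general $S_\xi$ need not lie in a half-space. For $R=A_2$, the Hodge vectors that occur in \eqref{hodge} are $(6)$, $(3,3)$, $(1,4,1)$ and $(1,2,2,1)$.

\begin{remark}
Under \eqref{irr}, the invariant Hermitian form has signature $\pm\sum_{w}(-1)^{|wS_\xi\cap R^-|}$. The monodromy is unitary precisely when $S_\xi$ is empty, that is, when $\|\langle\xi,\alpha^\vee\rangle\|>\|g_\alpha\|$ for all $\alpha\in R$. These two statements can also be read off directly from \eqref{T}.
\end{remark}

\begin{remark}
The set $S_\xi$ depends only on $\xi$ modulo $P$ and on $g$ modulo integers. The Hodge numbers are therefore constant along the shifts occurring in the difference equations of \cite{DE}. They can jump only across the hyperplanes $\langle\xi,\alpha^\vee\rangle+g_\alpha\in\Z$, which are the integer translates of the zero loci of the factors making up the coefficients of those equations.
\end{remark}

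\section{Proof of Theorem \ref{main}}\label{sec4}
Throughout this section $M$ denotes an irreducible constituent of $\cL_\xi$, with monodromy $\varrho$ and flat bundle $(E,\nabla)$ on $T^{\rm reg}$.

\subsection{Existence and uniqueness}\label{exist}
The fundamental group of $T^{\rm reg}$ is normal of finite index in $B$, so $(E,\nabla)$ is semisimple. By (H2) it has an admissible metric, and the sum of its $W$-translates is again admissible. We may thus choose $h$ admissible and $W$-invariant. The connections $\nabla_\kappa$ \eqref{circle} are then $W$-equivariant. They define a continuous family of representations $\varrho_\kappa$ of $B$, with $\varrho_1=\varrho$.

Each of the elements $T_j^2$ and $Y_{\omega_j^\vee}$ is represented by a loop around a puncture of an algebraic curve in $T^{\rm reg}$. For $T_j^2$ take a curve transversal to the hypersurface $e^{\alpha_j}=1$, and for $Y_{\omega_j^\vee}$ a translate of the one-parameter subgroup $\omega_j^\vee$. Under $\varrho$ these elements have eigenvalues of modulus one. By (H3), the eigenvalues of the corresponding residues of $\theta$ are real. Being purely imaginary too, they vanish. Hence the conjugacy classes of $\varrho_\kappa(T_j^2)$ and $\varrho_\kappa(Y_{\omega_j^\vee})$ do not depend on $\kappa$.

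By continuity, the eigenvalues of $\varrho_\kappa(T_j)$ remain in $\{1,-q_j\}$. If $q_j\neq-1$, then $\varrho_\kappa(T_j^2)$ is semisimple, and so is $\varrho_\kappa(T_j)$. If $q_j=-1$, then $(T_j^2-1)^2$ acts as zero and $T_j+1$ acts invertibly, so $(T_j-1)^2$ acts as zero. In either case $\varrho_\kappa$ satisfies the quadratic relations of (M1).

All $\varrho_\kappa$ thus factor through the quotient of the affine Hecke algebra in which each $Y_{\omega_j^\vee}$ is annihilated by the characteristic polynomial of $\varrho(Y_{\omega_j^\vee})$. By (M1) this quotient is finite-dimensional, so it has only finitely many characters of a given degree. It follows that $\tr\varrho_\kappa=\tr\varrho$. As $\varrho$ is irreducible,
\begin{equation}\label{rigid}
\varrho_\kappa\cong\varrho\qquad(\text{for all }|\kappa|=1).
\end{equation}
Now apply (H3) along any boundary divisor of a normal crossing compactification of $T^{\rm reg}$. By \eqref{rigid}, the numbers $\operatorname{Im}\kappa r_k$ do not depend on $\kappa$, so all $r_k$ vanish. Therefore $h$ is admissible for every $\nabla_\kappa$.

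We finish as in \cite[\S4]{Si2}. Take $\kappa$ of infinite order and an equivariant isomorphism $f\colon(E,\nabla_\kappa)\to(E,\nabla)$. By (H2) and Schur's lemma, $f^*h$ is a constant multiple of $h$, so we may assume that $f$ is unitary. Then $f$ is $\nabla^h$-parallel and $f\theta=\kappa^{-1}\theta f$. Let $E^p$ be the eigenbundle of $f$ with eigenvalue $\lambda\kappa^p$, where $\lambda$ is one fixed eigenvalue. We have $\theta E^p\subset E^{p-1}\otimes\Omega^1$, and $\bigoplus_pE^p$ is flat and $W$-stable, hence equal to $E$. Together with $Q=\bigoplus_p(-1)^ph|_{E^p}$, this decomposition is an equivariant variation.

Given two equivariant variations, their Hodge metrics are proportional by (H2), so they share $\nabla^h$ and $\theta$. The difference of their grading operators $\sum_pp\,\pi_p$ is $\nabla^h$-parallel and commutes with $\theta$ and $\theta^*$. It is thus flat and equivariant, and therefore scalar. This proves (i).

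\subsection{Hodge degrees of the Harish-Chandra series}\label{cusp}
Until Section \ref{resonant} we assume that $\xi$ is nonresonant and that $M=M_\Lambda$. Let $\varphi\colon\widetilde X\to\cD$ be the period map, so that $\varphi(bx)=\varrho(b)\varphi(x)$ for $b\in B$, and fix a base point $o\in\cD$. For $\eta\in\Lambda$, let $\Pi_\eta$ be the projector onto $\C\Phi_\eta$ along the other basis vectors. It is a polynomial in the operators $\varrho(Y_{\omega_j^\vee})$. We write $x\to+\infty$ to mean that $\re\langle\alpha_j,x\rangle\to+\infty$ for all $j$.

\begin{lemma}\label{degree}
For each $\eta\in\Lambda$ there is an integer $p(\eta)$ such that
\[
\lim_{x\to+\infty}\tr\bigl(\pi_p(x)\Pi_\eta\bigr)=\delta_{p,p(\eta)}\qquad(\text{for all }p).
\]
In particular, $h^p$ is the number of $\eta\in\Lambda$ with $p(\eta)=p$.
\end{lemma}
\begin{proof}
Let $x_m\to+\infty$, and choose $u_m\in G$ with $u_m\varphi(x_m)=o$. The complex line through $x_m$ in the direction $\gamma\in P^\vee$ contains a disc in $\Omega$ centered at $x_m$ whose radius tends to infinity. By (H1), the distance from $\varphi(x_m)$ to $\varphi(x_m+2\pi i\gamma)=\varrho(Y_\gamma)\varphi(x_m)$ tends to zero.

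Along a subsequence, the operators $u_m\varrho(Y_\gamma)u_m^{-1}$ therefore converge to elements of the stabilizer of $o$, which commute with the Hodge projectors of $o$. Hence $u_m\Pi_\eta u_m^{-1}$ converges to an idempotent of rank one commuting with these projectors. It follows that every limit point of the vector $(\tr\pi_p(x)\Pi_\eta)_p$ is a standard basis vector, and that this vector stays bounded as $x\to+\infty$. Since the regions $\min_j\re\langle\alpha_j,x\rangle>r$ are connected, there is only one limit point. Summing over $\eta$ gives the last assertion.
\end{proof}

\subsection{Reduction to rank one}\label{reduction}
Fix a simple root $\alpha=\alpha_j$, put $s=s_j$, and let $\eta$ and $s\eta$ both lie in $\Lambda$. Write $x=y+\frac12\tau\alpha^\vee$ with $y\in\alpha^\perp_\C$ and $\tau=\langle\alpha,x\rangle$. The domain
\[
U=\{x\in V_\C\mid\re\langle\beta,x\rangle>0\ \text{for }\beta\in R^+\setminus\{\alpha\},\ \ \tau\notin2\pi i\Z\}
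\]
contains $\Omega$ and is stable under $\langle s\rangle\ltimes2\pi iP^\vee$. It projects onto $\Sigma=\C\setminus2\pi i\Z$ with convex fibers. Its universal cover thus consists of pairs $(y,\tilde\tau)$, with $\tilde\tau$ in the universal cover $\widetilde\Sigma$. We regard $\Omega$ and the half-plane $\re\tau>0$ as subsets of these covers.

The lifts of the elements of $\langle s\rangle\ltimes2\pi iP^\vee$ form a group $\Gamma$ generated by $T_j$ and the $Y_\gamma$. An element $b\in\Gamma$ acts by $(y,\tilde\tau)\mapsto(y+v_b,b\tilde\tau)$ for some $v_b\in i\alpha^\perp$. By (M2) and Lemma \ref{graph}, the $\Gamma$-module $M$ is a direct sum of pairwise nonisomorphic irreducible modules of dimension at most two. One of them is spanned by $\Phi_\eta$ and $\Phi_{s\eta}$.

Put $y_0=\sum_k\omega_k^\vee-\frac12\alpha^\vee$. Then $\langle\alpha,y_0\rangle=0$, and $\langle\beta,y_0\rangle>0$ for all other positive roots $\beta$. Consider the horizontal holomorphic maps
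\[
\varphi_m(\tilde\tau)=u_m\,\varphi(my_0,\tilde\tau),
\]
where $u_m\in G$ is chosen so that $\varphi_m$ sends a fixed base point to $o$. Their domains exhaust $\widetilde\Sigma$. By (H1), a subsequence converges locally uniformly to a horizontal holomorphic map $\varphi_\infty\colon\widetilde\Sigma\to\cD$.

For $b\in\Gamma$ we have
\[
u_m\varrho(b)u_m^{-1}\varphi_m(\tilde\tau)=u_m\,\varphi(my_0+v_b,b\tilde\tau).
\]
By (H1) again, this point lies at distance $O(1/m)$ from $\varphi_m(b\tilde\tau)$. Along a further subsequence, $u_m\varrho u_m^{-1}$ thus converges to a representation $\varrho_\infty\colon\Gamma\to G$ for which $\varphi_\infty$ is equivariant. This representation has the same character as $\varrho|_\Gamma$, and it factors through the semisimple algebra $\varrho(\C[\Gamma])$. Hence $\varrho_\infty\cong\varrho|_\Gamma$.

The lifts of the translations by $2\pi i\Z\omega_j^\vee$ act on $\widetilde\Sigma$ as the deck group over the curve $\C^*\setminus\{1\}$, with coordinate $z=e^{-\tau}$. So $\varphi_\infty$ defines a variation on this algebraic curve. Let $A$ be an endomorphism commuting with $\varrho_\infty(\Gamma)$. By (H2) its Hodge components are constant, and by equivariance they also commute with $\varrho_\infty(\Gamma)$. The components of nonzero degree are nilpotent, whereas the commutant of $\varrho_\infty(\Gamma)$ is a product of copies of $\C$. Hence $A$ preserves the Hodge decomposition.

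We apply this to $A=\Pi_\eta^\infty+\Pi_{s\eta}^\infty$, where $\Pi_\eta^\infty=\lim u_m\Pi_\eta u_m^{-1}$. The image $M'$ of $A$ carries a $\Gamma$-equivariant variation of rank two. Denote the Hodge projectors of $\varphi_\infty$ by $\pi_p^\infty$. For $\re\tau>0$,
\[
\tr\bigl(\pi^\infty_p(\tau)\Pi_\eta^\infty\bigr)=\lim_{m\to\infty}\tr\bigl(\pi_p(my_0+\tfrac12\tau\alpha^\vee)\Pi_\eta\bigr),
\]
so Lemma \ref{degree} gives
\begin{equation}\label{limdeg}
\lim_{\re\tau\to+\infty}\tr\bigl(\pi^\infty_p(\tau)\Pi_\eta^\infty\bigr)=\delta_{p,p(\eta)},
\end{equation}
and likewise for $s\eta$. The two Hodge degrees of $M'$ are therefore $p(\eta)$ and $p(s\eta)$.

\subsection{The jump across a wall}\label{jump}
With $a=\langle\eta,\alpha^\vee\rangle$ and $g=g_\alpha$, we claim that
\begin{equation}\label{step}
p(\eta)-p(s\eta)=
\begin{cases}
\ \ 1&\text{if }0<\{-a\}<\|g\|,\\
-1&\text{if }0<\{a\}<\|g\|,\\
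\ \ 0&\text{otherwise.}
\end{cases}
\end{equation}

If the two degrees differed by more than one, transversality would make the upper Hodge line of $M'$ constant, and thus $\Gamma$-stable. This is impossible since $M'$ is irreducible. So the degrees are equal when $Q$ is definite on $M'$, and adjacent when it is indefinite.

Let $e_1$ and $e_2$ span the images of $\Pi_\eta^\infty$ and $\Pi_{s\eta}^\infty$. They are eigenvectors for distinct unitary characters of $P^\vee$, so they are $Q$-orthogonal. We normalize them by $|Q(e_k,e_k)|=1$ and put $\sigma=Q(e_1,e_1)Q(e_2,e_2)$. As $T_j$ preserves $Q$,
\[
|t_{11}|^2+\sigma|t_{21}|^2=1,\qquad\text{with }t_{21}\neq0 .
\]
By \eqref{T}, the form is definite if $\|a\|>\|g\|$ and indefinite if $\|a\|<\|g\|$. The case $\|a\|=\|g\|$ is excluded by Lemma \ref{graph}.

It remains to show that $p(\eta)=p(s\eta)+1$ forces $\psi:=\{-a\}<\frac12$. The opposite case follows upon interchanging $\eta$ and $s\eta$.

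Let the upper Hodge line be spanned by $c_1e_1+c_2e_2$. The trace in \eqref{limdeg} with $p=p(\eta)$ equals $|c_1|^2/(|c_1|^2-|c_2|^2)$, and it tends to $1$. Since this line is never isotropic, $\zeta=c_2/c_1$ is a holomorphic map from $\widetilde\Sigma$ to the unit disc. It is nonconstant because $M'$ is irreducible. On the half-plane $\re\tau>0$, equivariance under $Y_{\omega_j^\vee}$ and \eqref{Y} give $\zeta(\tau+2\pi i)=e^{2\pi ia}\zeta(\tau)$. As $\zeta$ is bounded and $0<\psi<1$, it follows that
\[
\zeta=z^\psi k(z),\qquad\text{with $k$ holomorphic for }|z|<1 .
\]

The group $\Gamma$ acts on the disc by isometries. Hence the pull-back
\[
\lambda(z)\,|dz|=\frac{|d\zeta|}{1-|\zeta|^2}
\]
of the Poincar\'e metric descends to $\C^*\setminus\{1\}$ and is invariant under $z\mapsto1/z$. We obtain $\lambda=O(|z|^{\psi-1})$ at $z=0$ and $\lambda=O(|z|^{-\psi-1})$ at $z=\infty$. Near $z=1$, the Schwarz-Pick lemma on a punctured disc gives $|z-1|\,\lambda(z)\to0$. The function
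\[
v(z)=\log\bigl(\lambda(z)\,|z|^{1-\psi}\,|z-1|\bigr)
\]
is subharmonic off $\{0,1\}$ and bounded above near both points. It therefore extends to a subharmonic function on $\C$, with $v(1)=-\infty$ and
\[
v(z)\leq(1-2\psi)\log|z|+O(1)\qquad(z\to\infty).
\]
If $\psi\geq\frac12$, Liouville's theorem for subharmonic functions gives $v\equiv-\infty$, so that $\zeta$ is constant. This contradiction proves \eqref{step}.

For nonresonant $\xi$ we have $S_{w\xi}=wS_\xi$. Moreover, $s$ permutes $R^-\setminus\{-\alpha\}$. The difference $|S_\eta\cap R^-|-|S_{s\eta}\cap R^-|$ is thus $1$ if $-\alpha\in S_\eta$, is $-1$ if $\alpha\in S_\eta$, and is $0$ otherwise. This agrees with \eqref{step}. Since $\Lambda$ is connected,
\begin{equation}\label{p}
p(w\xi)=|wS_\xi\cap R^-|+\text{const}\qquad(w\xi\in\Lambda).
\end{equation}
By Lemma \ref{degree} this proves (iii), and also (ii) for nonresonant $\xi$.

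\subsection{Resonant spectral values}\label{resonant}
Let $\xi$ be any real spectral value satisfying \eqref{irr}. Put $\xi_m=\xi+\omega/m$, with $\omega$ strictly dominant. For large $m$, the value $\xi_m$ is nonresonant, it satisfies \eqref{irr}, and $S_{\xi_m}=S_\xi$. Here we used that $\langle\xi,\alpha^\vee\rangle\in\Z$ implies $g_\alpha\notin\Z$, by \eqref{irr}.

The variations on $\cL_{\xi_m}$ all have the Hodge numbers \eqref{hodge}, so their period maps take values in one and the same domain $\cD$. Normalize these maps to send a base point of $\widetilde X$ to $o$. By (H1), a subsequence converges to a horizontal holomorphic map $\widetilde X\to\cD$. The monodromy operators move $o$ by bounded distances, so they converge along a further subsequence to a representation $B\to G$ for which the limit map is equivariant. The character of this representation is that of $\cL_\xi$, by continuity in $\xi$. Since $\cL_\xi$ is irreducible, the two representations are isomorphic. Hence $\cL_\xi$ carries a variation with the Hodge numbers \eqref{hodge}, and the proof of Theorem \ref{main} is complete.

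\section{Hodge numbers for nonreduced root systems}\label{sec5}
Let $R=BC_n$, with real multiplicities $g$, $g_1$ and $g_2$ on the roots $\pm e_j\pm e_k$, $\pm e_j$ and $\pm2e_j$, respectively. The system is now singular along $x_j\pm x_k\in2\pi i\Z$ and $x_j\in\pi i\Z$, and it is equivariant under $W\ltimes2\pi i\Z^n$. The value $\xi$ is nonresonant when none of the numbers $\xi_j\pm\xi_k$ ($j\neq k$) and $2\xi_j$ is an integer. Put
\[
b_1=\tfrac12g_1+g_2,\qquad b_2=\tfrac12(1+g_1),\qquad
\beta_-=\min_k\|b_k\|,\qquad\beta_+=\max_k\|b_k\|.
\]
In the graph of Lemma \ref{graph}, the edge between $\eta$ and $s_n\eta$ is now present precisely when $\eta_n\notin\pm b_k+\Z$ for $k=1,2$. The set \eqref{S} is replaced by
\begin{align}\label{SBC}
S_\xi={}&\bigl\{\alpha=\pm e_j\pm e_k\mid0<\{\langle\xi,\alpha\rangle\}<\|g\|\bigr\}\\
&\cup\bigl\{\alpha=\pm e_j\mid\{\langle\xi,\alpha\rangle\}\in(0,\beta_-)\cup(\tfrac12,1-\beta_+)\bigr\}.\nonumber
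\end{align}

\begin{theorem}
For $R$ nonreduced and all real parameters, every irreducible constituent of $\cL_\xi$ underlies a $W$-equivariant variation, whose Hodge decomposition is unique up to a shift. For $\xi$ nonresonant, the Hodge numbers of $M_\Lambda$ are given by \eqref{hodge2} with $S_\xi$ as in \eqref{SBC}.
\end{theorem}
\begin{proof}
The braid group contains an additional half-turn $T_0$ around $x_n=\pi i$. The monodromy satisfies the quadratic relation with parameter $e^{-2\pi ig_2}$ for $T_0$, and the one with parameter $e^{-2\pi i(g_1+g_2)}$ for $T_n$. With this extra relation, the spanning property in (M1) persists. The rank-one reduction in (M2) holds as well \cite{HS}. For $j=n$ it leads to the equation of
\[
{}_2F_1\bigl(b_1-u,\,b_1+u;\,b_1+b_2;\,-\sinh^2(\tau/2)\bigr),\qquad u=\eta_n,
\]
whose monodromy is irreducible precisely when $u\notin\pm b_k+\Z$ for $k=1,2$.

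Lemma \ref{graph} and Sections \ref{exist}--\ref{reduction} carry over, provided $T_0$ is treated along with the other half-turns and $\Sigma$ is replaced by $\C\setminus\pi i\Z$ when $j=n$. Section \ref{jump} applies without change for $j<n$. It remains to find $\delta=p(\eta)-p(s_n\eta)$.

The plane $M'$ is the local system of the above Gauss equation, on which the remaining translations act by scalars. An irreducible Gauss local system is determined by its local eigenvalues, and its variation is unique. So $\delta$ depends only on the point $(u,b_1,b_2)$ of
\[
\mathcal{P}=\{(u,b_1,b_2)\in(\mathbb{R}/\Z)^3\mid 2u\neq0,\ u\neq\pm b_1,\ u\neq\pm b_2\}.
\]
As in Section \ref{jump}, $\delta=0$ when $Q$ is definite. Otherwise $\delta=1$ or $\delta=-1$, according as the sign of $Q$ on the upper Hodge line is that on the eigenvector belonging to $\eta$ or to $s_n\eta$. These eigenvectors are never isotropic, so this description is preserved by the limit procedure of Section \ref{resonant}. Hence $\delta$ is locally constant on $\mathcal{P}$.

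A connected component of $\mathcal{P}$ is specified by the sign of $\frac12-\{u\}$ and by the signs of $\|u\|-\|b_k\|$ for $k=1,2$. Every component meets the locus $b_2=b_1+\frac12$, which corresponds to $g_2=0$. Indeed, on this locus $\|b_1\|+\|b_2\|=\frac12$, and we may take $\|u\|$ near $0$, near $\frac12$ or equal to $\frac14$. There we are in the reduced case with $a=2u$, and $\beta_-=\frac12\|g_1\|=\frac12-\beta_+$. By \eqref{step}, $\delta=1$ precisely when
\[
\{-u\}\in(0,\beta_-)\cup(\tfrac12,1-\beta_+),
\]
and $\delta=-1$ precisely when $\{u\}$ lies in this set. These conditions are constant on each component, so they describe $\delta$ on all of $\mathcal{P}$. Formula \eqref{p} follows as before.
\end{proof}

\section{The dimension of Euler integrals}\label{sec6}
We take $R$ reduced again. Let $\mathcal{U}$ be a connected variety that is \'etale over $T^{\rm reg}$. Consider a smooth algebraic family $\mathcal{X}\to\mathcal{U}$ of relative dimension $d$, a closed subfamily $\mathcal{Y}\subset\mathcal{X}$ of smaller relative dimension, and a regular relative $d$-form $\varpi$. By an \emph{Euler integral in $d$ variables} we mean a function
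\begin{equation}\label{euler}
F(x)=\int_{c_x}\varpi_x ,
\end{equation}
where $c_x\in H_d(\mathcal{X}_x,\mathcal{Y}_x;\C)$ is a locally constant family of cycles. After passing to a finite cover of the integration space, this includes the integrals over twisted cycles of products of rational powers of polynomials, with coefficients algebraic in the $e^\alpha$.

\begin{theorem}\label{bound}
Assume \eqref{irr}. If a nonzero solution of the hypergeometric system is an Euler integral in $d$ variables, then
\begin{equation}\label{level}
d\geq\max_{w\in W}|wS_\xi\cap R^-|-\min_{w\in W}|wS_\xi\cap R^-|.
\end{equation}
In particular, $d\geq|R^+|$ whenever $\xi\in\xi_0+P$ with $|\langle\xi_0,\alpha^\vee\rangle|<\|g_\alpha\|$ for all $\alpha\in R$.
\end{theorem}
\begin{proof}
Let $\ell$ denote the right-hand side of \eqref{level}. Shrinking $\mathcal{U}$ and passing to a finite cover, we may assume that $\mathcal{U}$ is a Galois cover, with group $\mathcal{G}$, of a Zariski open subset of $T^{\rm reg}/W$ over which $W$ acts freely.

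We first show that each irreducible summand of $\cL_\xi|_{\mathcal{U}}$ has a variation whose degrees span an interval of length $\ell$. The algebra $\mathcal{A}$ of flat endomorphisms of $\cL_\xi|_{\mathcal{U}}$ is semisimple, and by (H2) it is graded by Hodge type. The group $\mathcal{G}$ preserves the grading, and $\mathcal{A}^{\mathcal{G}}=\C$ because $\cL_\xi$ is irreducible. The grading derivation is inner, and it is implemented by a unique element of $\mathcal{A}$ with trace zero in each simple factor. This element is $\mathcal{G}$-invariant, hence zero. So all flat endomorphisms preserve the Hodge decomposition. The irreducible summands are therefore subvariations, and isomorphic summands have equal Hodge numbers. Since $\mathcal{G}$ permutes the isotypic components transitively, all summands have Hodge numbers proportional to those in \eqref{hodge}. This proves our assertion.

The branches of a nonzero solution \eqref{euler} span a local subsystem of $\cL_\xi|_{\mathcal{U}}$. This subsystem is also a subquotient of the local system with fibers $H_d(\mathcal{X}_x,\mathcal{Y}_x;\C)$. After shrinking $\mathcal{U}$, the latter underlies a variation of mixed Hodge structure with polarizable weight-graded pieces \cite{Sa}. Their Hodge degrees lie in $[-d,0]$ \cite[8.2.4]{De}. Some irreducible summand $N$ of $\cL_\xi|_{\mathcal{U}}$ thus admits a nonzero flat morphism into one of these semisimple graded pieces. By (H2), a nonzero Hodge component of this morphism is again flat. It is injective because $N$ is irreducible, and it shifts all degrees by the same amount. Hence $\ell\leq d$.

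In the special case of the theorem, \eqref{irr} holds and $S_\xi$ is a system of positive roots, so $\ell=|R^+|$.
\end{proof}

\begin{remark}
In type $A_n$, the hypergeometric function is given by an integral over interlacing arrays in $n(n+1)/2=|R^+|$ variables \cite{KK,BG,Su}. For rational parameters in the range singled out in Theorem \ref{bound}, that number cannot be lowered. In every type, the same holds for Harish-Chandra's integral over the real flag manifold, which represents the spherical functions of the split real group ($g_\alpha=\frac12$).
\end{remark}

\end{document}
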